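\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\jl}{\langle\lambda\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Pitt's inequality on symmetric spaces]{A characterization of monotone weights in Pitt's inequality on rank one Riemannian symmetric spaces of noncompact type}
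\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the radially monotone weights for which the Fourier transform on a rank one symmetric space of noncompact type satisfies a weighted $(L^p,L^q)$ inequality, $1<p\le q<\infty$, on a horizontal line of the closed strip $|\Im\la|\le\rho$. On the real line the known necessary condition is sufficient. On the other lines two further conditions appear. For $p$ above a critical exponent we need a regularity hypothesis on the spatial weight, and we show that without it the problem contains the description of $\Lambda(q)$ sets. We also weaken the known sufficient conditions for arbitrary weights, and we determine the admissible polynomial and exponential weights, endpoints included.
\end{abstract}
\maketitle

\section{Introduction}
A weighted Fourier inequality expresses how the concentration of a function limits that of its Fourier transform. In $\R^n$ it reads
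\begin{equation}\label{euc}
\|u\,\mathcal Ff\|_{L^q(\R^n)}\le C\|vf\|_{L^p(\R^n)}.
\end{equation}
The case of power weights goes back to Pitt \cite{Pi} and Stein \cite{St}. For $1<p\le q<\infty$, the work of Muckenhoupt \cite{Mu}, Jurkat and Sampson \cite{JS}, Heinig \cite{He} and Benedetto and Heinig \cite{BH} settles the case of radial weights with $u$ non-increasing and $v$ non-decreasing: \eqref{euc} holds if and only if
\[
\sup_{s>0}\|u\|_{L^q(|\xi|<1/s)}\|1/v\|_{L^{p'}(|x|<s)}<\infty .
\]
For the other exponents see Saucedo and Tikhonov \cite{ST}. Our aim is a characterization of this kind on a rank one symmetric space $\X=G/K$ of noncompact type and dimension $n$. Unexplained notation is collected in Section \ref{prelim}.

Let $1\le r\le\infty$, $\rho_r=(2/r-1)\rho$ and $d\nu=|c(\la)|^{-2}d\la$. Put
\[
T_rf(\la)=\|\wt f(\la+i\rho_r,\cdot)\|_{L^r(K)},\qquad \ell=\min\{r,r'\},\qquad \varphi=\phi_{i\rho_r}.
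\]
Kumar, Pusti, Rana and Singh \cite{KPRS}, who write $q_0$ for $r$, studied the Pitt inequality
\begin{equation}\label{P}
\|u\,T_rf\|_{L^q(\R,\nu)}\le C\|vf\|_{L^p(\X)},\qquad f\in C_c^\infty(\X).
\end{equation}
We always assume that $u\ge0$ is not zero a.e.\ and that $0<v<\infty$ a.e. Let $U=u^\star$ be the non-increasing rearrangement of $u$ with respect to $\nu$, and let $1/V=(1/v)^*$. For radial weights set
\[
\Psi(s)=\|u\|_{L^q([-1/s,1/s],\nu)},\qquad \Phi(s)=\|\varphi/v\|_{L^{p'}(B_s)} .
\]

\begin{theorem}[{\cite[Theorems 1.3--1.5]{KPRS}}]\label{old}
Let $1<r<\infty$ and $1<p\le q<\infty$. Then \eqref{P} holds if
\begin{gather}
\sup_{\tau>0}\|U\|_{L^q(0,1/\tau)}\|1/V\|_{L^{p'}(0,\tau)}<\infty,\label{K1}\\
\sup_{\tau>0}\|t^{-1/\ell'}U\|_{L^q(1/\tau,\infty)}\|t^{-1/\ell'}/V\|_{L^{p'}(\tau,\infty)}<\infty.\label{K2}
\end{gather}
If $p<\ell$ or $q>\ell'$, then \eqref{K2} follows from \eqref{K1}. For radial weights, \eqref{P} implies $\sup_s\Psi(s)\Phi(s)<\infty$.
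\end{theorem}

The two halves of this theorem are far apart. Condition \eqref{K1} pairs a ball of radius $s$ with a set of frequencies of measure about $e^{-2\rho s}$, whereas the necessary condition pairs it with a set of measure about $s^{-3}$. Rana and Ruzhansky \cite{RR2} closed the gap in one case. For $r=2$, $v=|x|^\kappa$ and $u=(\la^2+\zeta^2)^{-\sigma/2}$ with $\zeta>0$, they found the admissible exponents in the range $p\le q\le p'$. Their sufficient conditions hold in every rank. For $\zeta=0$ and rank one these conditions require $n\le3$, and the range $q>p'$ is reached only for the Jacobi transform.

Our first result brings the spherical function into the sufficient condition for arbitrary weights. Define a decreasing bijection $N$ of $(0,\infty)$ by
\[
N(\tau)=\Big(\int_0^\tau\varphi^*(t)^{\ell'}dt\Big)^{-1}.
\]
Then $N(\tau)\asymp1/\tau$ for small $\tau$. For large $\tau$ we have $N(\tau)\asymp(\log\tau)^{-3}$ if $r=2$, and $N(\tau)\asymp(\log\tau)^{-1}$ otherwise.

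\begin{theorem}\label{thmA}
Let $1<r<\infty$ and $1<p\le q<\infty$, and suppose that
\begin{equation}\label{A1}
\sup_{\tau>0}\|U\|_{L^q(0,N(\tau))}\|\varphi^*/V\|_{L^{p'}(0,\tau)}<\infty .
\end{equation}
If $p<\ell$, or if $p=\ell$ and $q\ge\ell'$, then \eqref{P} holds. In the other cases \eqref{P} holds if also
\begin{equation}\label{A2}
\sup_{\tau>0}\|t^{-1/\ell'}U\|_{L^q(N(\tau),\infty)}\|1/V\|_{L^{\ell p/(p-\ell)}(\tau,\infty)}<\infty .
\end{equation}
\end{theorem}

This contains the sufficiency part of Theorem \ref{old} (Remark \ref{contain}). For $p<\ell$ it says that \eqref{K1} is needed only for $\tau\le1$. For $p=q=r=2$ no second condition is needed.

We call $(u,v)$ a \emph{monotone pair} if $u$ is even, finite and non-increasing on $(0,\infty)$, and $v$ is radial, positive, finite and non-decreasing on $(0,\infty)$. Put
\[
\alpha=\frac1q-\frac1{p'},\qquad \beta=(n-1)\Big(\frac1q-\frac1r\Big)+\alpha_+,\qquad w(s)=v(s)e^{-2\rho(1/\ell-1/p)s}.
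\]
The following is our main result.

\begin{theorem}\label{thmB}
Let $1\le r\le\infty$ and $1<p\le q<\infty$, and let $(u,v)$ be a monotone pair. Inequality \eqref{P} implies the following three conditions.
\begin{enumerate}[\rm(a)]
\item $\sup_{s>0}\Psi(s)\Phi(s)<\infty$.
\item If $r\ne2$, then $\sup_{1/s\le\la\le1}u(\la)(\la^2/s)^{1/q}\Phi(s)<\infty$.
\item $\sup_{1\le1/s\le\la}u(\la)(\la s)^\beta s^{-n\alpha}v(s)^{-1}<\infty$. When $r=\infty$ and $q\le p'$, this is to be replaced by
\begin{equation}\label{cinf}
\sup_{\la\ge1}u(\la)\la^\beta\Big(\int_{B_1}\frac{v(x)^{-p'}}{|x|+1/\la}\,dx\Big)^{1/p'}<\infty .
\end{equation}
\end{enumerate}
Conversely, {\rm(a)--(c)} imply \eqref{P} provided that
\begin{equation}\label{H}
w(s)\le Cw(t)\qquad\text{for }0<s\le t,
\end{equation}
which is automatic when $p\le\ell$. If $r=2$ or $p<\ell$, then {\rm(a)} and \eqref{H} suffice.
\end{theorem}

Thus on the real line the Euclidean theorem has an exact analogue, with $\phi_0/v$ in place of $1/v$. Off the real line, (b) detects oscillation at a nonzero frequency and (c) detects concentration in the angular variable. The lines $r=1$ and $r=\infty$, left aside in \cite{KPRS}, are included. For $p=1$ or $q=\infty$, condition (a) alone is necessary and sufficient (Remark \ref{ends}).

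\begin{corollary}\label{power}
Let $1\le r\le\infty$, $1<p\le q<\infty$ and $\sigma_0,\sigma,\kappa,\delta\ge0$. Let
\[
u(\la)=|\la|^{-\sigma_0}(1+|\la|)^{\sigma_0-\sigma},\qquad v(x)=|x|^\kappa e^{2\rho\delta|x|}.
\]
Then \eqref{P} holds if and only if the following all hold.
\begin{enumerate}[\rm(i)]
\item $\sigma_0<3/q$, $\kappa<n/p'$ and $\sigma-\kappa\ge n\alpha$.
\item $\sigma\ge\beta$. If $r=\infty$ and $q\le p'$, then also $(\sigma,\kappa)\ne(\beta,(n-1)/p')$.
\item $\delta\ge1/\ell-1/p$, and in case of equality
\[
\kappa\ge\sigma_0+1+\frac1{p'}-\frac3q\quad(r=2),\qquad
\kappa\ge\frac1{p'}-\frac1q+\Big(\sigma_0-\frac2q\Big)_+\quad(r\ne2).
\]
\end{enumerate}
\end{corollary}

The weights of \cite{KPRS} correspond to $\sigma_0=\sigma$, and the shifted weights of \cite{RR2} to $\sigma_0=0$.

One would like to remove \eqref{H}. Our last result shows that this is impossible in general, and that a characterization of all monotone pairs would have to describe the $\Lambda(q)$ sets. Recall that $E\subset\{1,2,\dots\}$ is a $\Lambda(q)$ set, $q>2$, if $\|\sum_{j\in E}a_je^{ij\la}\|_{L^q(0,2\pi)}\le C\|a\|_{\ell^2}$ for all finitely supported $a$.

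\begin{theorem}\label{thmC}
Let $1\le r<2=p<q<\infty$, and let $E\subset\{1,2,\dots\}$ be infinite. Put $j(t)=\min\{j\in E:j\ge t\}$, $u=\one_{[-10,10]}$ and $v(x)=e^{\rho_rj(|x|)}$. Then \eqref{P} holds if and only if $E$ is a $\Lambda(q)$ set. On the other hand, {\rm(a)--(c)} hold if and only if $\#(E\cap[1,s])=O(s^{2/q})$.
\end{theorem}

For $q=4$ the squares satisfy the counting condition but are not a $\Lambda(4)$ set \cite{Ru}. We do not treat $q<p$ or higher rank.

Let us compare our method with the earlier ones. The proof in \cite{KPRS} combines the Hausdorff--Young inequality with the $(1,\infty)$ bound for $T_r$. For Theorem \ref{thmA} we replace that bound by the endpoint estimates of Kumar, Ray and Sarkar \cite{KRS} and Ionescu \cite{Io}, and we use an integrated rearrangement inequality in the manner of Jodeit and Torchinsky \cite{JT}. For Theorem \ref{thmB} with $r\ne2$ and $p\ge\ell$, we first prove \eqref{P} for one critical pair of weights and then decompose a general pair into level sets. The critical estimates use measures of polynomial growth on $\X$, a device applied to the Jacobi transform in \cite{RR2}. They also adapt the support property of the Lax--Phillips translation representation \cite{LP}, the reproducing operators familiar from spectral cluster estimates \cite{So}, and the intertwining relation of Knapp and Stein \cite{KS}. The analytic family in Lemma \ref{five} is modelled on those of \cite{KPRS,RR1}.

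The article is arranged as follows. Section \ref{prelim} contains the background, and Section \ref{general} proves Theorem \ref{thmA}. The critical estimates are in Section \ref{critical}. Sections \ref{suff} and \ref{nec} prove the two halves of Theorem \ref{thmB}. Corollary \ref{power} and Theorem \ref{thmC} are proved in Sections \ref{examples} and \ref{lambda}.

\section{Preliminaries}\label{prelim}
\subsection{Generalities}
We write $p'$ for the conjugate exponent, $\alpha_\pm=\max\{\pm\alpha,0\}$ and $\jl=1+|\la|$. Constants in $\ls$ and $\asymp$ may depend on $\X$, the exponents and the weights. Unless stated otherwise, $f$ is bounded with compact support. For a monotone pair, \eqref{P} extends to such $f$ by mollification and Fatou's lemma.

\subsection{Riemannian symmetric spaces}
We use the normalizations of \cite{KPRS}. The facts in this subsection and the next can be found in \cite{GV,Hel}. Let $o$ be the origin, $|x|=d(x,o)$, $B_s=\{|x|\le s\}$ and $\Omega_j=B_{2^j}\setminus B_{2^{j-1}}$. Let $\Sp$ be the unit sphere of $T_o\X$, identified with the boundary of $\X$, and let $db$ be its $K$-invariant probability measure. In polar coordinates $x=(t,b)$ we have $dx=\Delta(t)\,dt\,db$, where $\Delta(t)\asymp t^{n-1}$ for $t\le1$ and $\Delta(t)\asymp e^{2\rho t}$ for $t\ge1$. Radial functions are also regarded as functions of $t$.

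The function
\[
A(x,b)=\lim_{t\to\infty}\big(t-d(x,(t,b))\big)
\]
is smooth on $\X\times\Sp$, is $1$-Lipschitz in $x$, and vanishes at $x=o$. For $g\in G$ the difference $A(gx,gb)-A(x,b)$ does not depend on $x$, and it is zero for $g\in K$. Also $\int_\Sp e^{2\rho A(x,b)}db=1$. We shall use the measure
\[
d\mu=e^{-2\rho|x|}dx,\qquad \mu_s:=\mu(B_s)\asymp\min\{s^n,s\}.
\]

\subsection{Fourier transform}
The Helgason Fourier transform is
\[
\wt f(\zeta,b)=\int_\X f(x)e^{(\rho-i\zeta)A(x,b)}dx,\qquad \zeta\in\mathbb C,\ b\in\Sp,
\]
and norms over $K$ are norms over $\Sp$. On the line $\zeta=\la+i\rho_r$ the kernel is $e^{(2\rho/r-i\la)A(x,b)}$. Hence $T_rf\le\|f\|_1$. Plancherel's theorem states that $\|T_2f\|_{L^2(\nu)}=C\|f\|_2$, and $|c(\la)|^{-2}\asymp\la^2\jl^{n-3}$. We also put $d\nu_1=\jl^{n-1}d\la$.

The spherical functions satisfy $\phi_\zeta=\phi_{-\zeta}$ and
\begin{gather}
\phi_\zeta(d(x,y))=\int_\Sp e^{(\rho+i\zeta)A(x,b)}e^{(\rho-i\zeta)A(y,b)}db,\label{prod}\\
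\lim_{t\to\infty}e^{(\rho-i\zeta)t}\phi_\zeta(t)=c(\zeta)\quad\text{locally uniformly in }\Im\zeta<0.\label{asym}
\end{gather}
For fixed $\eta>0$, Stirling's formula gives $|c(\la-i\eta)|\asymp\jl^{-(n-1)/2}$. We have $0<\varphi\le1$ and
\begin{equation}\label{phi}
\varphi(t)\asymp(1+t)^{e_r}e^{-2\rho t/\ell'},\qquad\text{where $e_2=1$ and $e_r=0$ for $r\ne2$}.
\end{equation}
Consequently $\varphi^*(t)\asymp(1+t)^{-1/\ell'}\log^{e_r}(e+t)$.

For radial $k$ one has $\wt k(\zeta,b)=\widehat k(\zeta):=\int k\phi_\zeta$ and $\wt{f*k}=\widehat k\wt f$. By the Paley--Wiener theorem, the Euclidean Fourier transform of an even smooth function supported in $[-s,s]$ equals $\widehat k$ for a smooth radial $k$ supported in $B_s$.

We need three further results. The Hausdorff--Young inequality of Ray and Sarkar \cite[Theorem 4.6]{RS} (for $n=2$ see also \cite{RR1}) gives
\begin{equation}\label{HY}
\|T_rf\|_{L^{\ell'}(\nu)}\ls\|f\|_\ell .
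\end{equation}
The restriction theorem \cite[Theorem 1.1]{KRS} gives
\begin{equation}\label{res}
\|T_rf\|_\infty\ls\|f\|_{L^{\ell,1}}\qquad(1<\ell<2).
\end{equation}
Ionescu's theorem \cite{Io} states that
\begin{equation}\label{ion}
\|f_1*f_2\|_{L^{2,\infty}(G)}\ls\|f_1\|_{L^{2,1}(G)}\|f_2\|_{L^{2,1}(G)}.
\end{equation}

\subsection{Lorentz spaces and interpolation}
The Hardy--Littlewood rearrangement inequality gives $\|uF\|_{L^q(\nu)}\le\|UF^\star\|_q$ and $\|Vf^*\|_p\le\|vf\|_p$.

By \emph{Hardy's inequality} we mean the following result \cite{Br}. Let $1\le p\le q<\infty$, and let $m$ be an absolutely continuous measure on $(0,\infty)$. Then $\|\int_0^\tau F\|_{L^q(dm(\tau))}\ls\|WF\|_p$ whenever
\[
\sup_{\tau>0}m((\tau,\infty))^{1/q}\|1/W\|_{L^{p'}(0,\tau)}<\infty.
\]
The same holds for $\int_\tau^\infty F$, with the two intervals interchanged.

An \emph{atom} is a function $a$ supported in a ball of radius $s\le1$, with $\|a\|_2\le|B_s|^{-1/2}$, and with $\int a=0$ if $s<1$. The $\ell^1$ sums of atoms form the local Hardy space $\mathfrak h^1$. By Meda and Volpi \cite[Theorem 5]{MV},
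\begin{equation}\label{h1}
[L^2(\X),\mathfrak h^1]_\theta=L^{2/(1+\theta)}(\X),\qquad 0<\theta<1.
\end{equation}
For complex interpolation with mixed norms and with analytic families see \cite{BP,CJ,St}. The next lemma is standard.

\begin{lemma}\label{dyad}
Let $1\le y_0<y<y_1\le\infty$, and let $\theta_j=\theta2^{\epsilon j}$ with $\theta,\epsilon>0$. If functions $h_j$ on a measure space satisfy $\|h_j\|_{y_i}\le a_j\theta_j^{1/y-1/y_i}$ for $i=0,1$, then $\|\sum_jh_j\|_y\le C\|a\|_{\ell^y}$, with $C$ independent of $\theta$.
\end{lemma}
\begin{proof}
Multiplying the measure by $\theta$, we may assume $\theta=1$. The map $(c_j)\mapsto\sum c_jh_j/a_j$ is bounded from $\ell^1$ with weight $2^{\epsilon j(1/y-1/y_i)}$ to $L^{y_i}$. By real interpolation \cite[Theorems 5.3.1 and 5.6.1]{BL} it is bounded from $\ell^y$ to $L^y$.
\end{proof}

\section{Pitt's inequality with general weights}\label{general}
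\begin{lemma}\label{sup}
For $1<r<\infty$ we have $\|T_rf\|_\infty\ls\int_0^\infty f^*\varphi^*$.
\end{lemma}
\begin{proof}
Since $T_rf(\la)\le T_r|f|(0)$, the layer cake formula reduces the claim to
\[
T_r\one_E(0)\ls\int_0^{|E|}\varphi^*\asymp\min\{|E|,\,|E|^{1/\ell}\log^{e_r}(e+|E|)\}.
\]
The bound by $|E|$ is trivial, and for $r\ne2$ the other bound is \eqref{res}.

Let $r=2$. By \eqref{ion}, the set of $(x,y)\in E\times E$ with $d(x,y)\le j$ has measure $\ls|E||B_j|^{1/2}\ls|E|e^{\rho j}$. So \eqref{prod} and \eqref{phi} give
\[
T_2\one_E(0)^2=\iint_{E\times E}\phi_0(d(x,y))\,dx\,dy\ls\sum_{j\ge1}je^{-\rho j}\min\{|E|e^{\rho j},|E|^2\}\ls|E|\log^2(e+|E|).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
It suffices to prove $\|U(T_rf)^\star\|_q\ls\|Vf^*\|_p$. In this proof $t$ and $\tau$ are related by $t=N(\tau)$. Put
\[
I(\tau)=\int_0^\tau f^*\varphi^*,\qquad D(\tau)=\Big(\int_\tau^\infty(f^*)^\ell\Big)^{1/\ell}.
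\]
Apply Lemma \ref{sup} to the restriction of $f$ to a set of measure $\tau$ on which $|f|$ is largest, and apply \eqref{HY} to the remainder. This gives
\begin{equation}\label{Kf}
\int_0^t\big((T_rf)^\star\big)^{\ell'}\ls tI(\tau)^{\ell'}+D(\tau)^{\ell'},
\quad\text{hence}\quad (T_rf)^\star(t)\ls I(\tau)+t^{-1/\ell'}D(\tau).
\end{equation}
By Hardy's inequality and \eqref{A1},
\begin{equation}\label{Ipart}
\|U(t)I(\tau)\|_{L^q(dt)}\ls\|Vf^*\|_p .
\end{equation}

\emph{Case 1: $p\ge\ell$ and \eqref{A2} holds.} Apply Hardy's inequality for $\int_\tau^\infty$ to $(f^*)^\ell$, with exponents $p/\ell\le q/\ell$. Its hypothesis is \eqref{A2}, and its conclusion is $\|U(t)t^{-1/\ell'}D(\tau)\|_{L^q(dt)}\ls\|Vf^*\|_p$.

\emph{Case 2: $p=\ell$ and $q\ge\ell'$.} Here $\|\varphi^*\|_{L^{p'}(0,\tau)}=t^{-1/\ell'}$, so \eqref{A1} yields
\[
U(t)t^{1/q-1/\ell'}\ls V(\tau).
\]
If $q>\ell'$, this implies \eqref{A2}, because $U$ is non-increasing.

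If $q=\ell'$, let $t_y=|\{U^q>y\}|$ and $\tau_y=N^{-1}(t_y)$. The first inequality in \eqref{Kf} gives
\[
\|U(T_rf)^\star\|_q^q=\int_0^\infty\!\!\int_0^{t_y}\big((T_rf)^\star\big)^q\,dt\,dy\ls\int_0^\infty\big(t_yI(\tau_y)^q+D(\tau_y)^q\big)\,dy .
\]
(If $t_y=\infty$, use \eqref{HY} instead, put $\tau_y=0$ and omit the first term.) Since $I(N^{-1}(t))$ is non-increasing in $t$, the first term contributes at most $\|U(t)I(\tau)\|_q^q$. Next, $\tau_y<\tau$ implies $y<U(N(\tau))^q$. So by Minkowski's inequality the second term contributes at most
\[
\Big(\int_0^\infty f^*(\tau)^\ell\,U(N(\tau))^\ell\,d\tau\Big)^{q/\ell}\ls\|Vf^*\|_\ell^q.
\]

\emph{Case 3: $p<\ell$.} Now $\varphi^*/V\in L^{p'}(0,\infty)$ and $U\in L^q(0,N(1))$. Hence Lemma \ref{sup} and H\"older's inequality handle the range $t\le N(1)$.

For $\tau\le1$ we have $t\asymp1/\tau$ and $|dt|\asymp\tau^{-2}d\tau$. Condition \eqref{A1} at $\tau/2$ gives $U(t)\ls\tau^{\alpha}V(\tau/2)$. Since $f^*$ is non-increasing and $p<\ell$, we have $D(\tau)^p\ls\int_{\tau/2}^\infty y^{p/\ell-1}f^*(y)^p\,dy$. Therefore
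\[
U(t)t^{-1/\ell'}D(\tau)\ls\tau^{1/q}\Big(\int_{\tau/2}^\infty(\tau/y)^{1-p/\ell}\,V(y)^pf^*(y)^p\,dy\Big)^{1/p}.
\]
By Minkowski's inequality, the norm of the right side in $L^q((0,1),\tau^{-2}d\tau)$ is $\ls\|Vf^*\|_p$. Together with \eqref{Kf} and \eqref{Ipart}, this completes the proof.
\end{proof}

\begin{remark}\label{contain}
Conditions \eqref{K1} and \eqref{K2} imply the hypotheses of Theorem \ref{thmA}. If $r\ne2$, then \eqref{K2} forces $\varphi^*/V\in L^{p'}(1,\infty)$. So \eqref{A1} need only be checked for $\tau\le1$, where it is equivalent to \eqref{K1}. If $r=2$, apply Theorem \ref{old} to the monotone pair with the same $U$ and $V$. This gives (a), which is \eqref{A1} (see Section \ref{easy}).

For \eqref{A2}, note that $N(\tau)\ge1/\tau$ and that, by monotonicity,
\[
\|1/V\|_{L^{\ell p/(p-\ell)}(\tau,\infty)}\ls\|t^{-1/\ell'}/V\|_{L^{p'}(\tau/2,\infty)}.
\]
The product of the contributions of $(1/\tau,2/\tau)$ and $(\tau/2,\tau)$ is controlled by \eqref{K1}. The other products are controlled by \eqref{K2} at $\tau$ and at $\tau/2$.
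\end{remark}

\section{Pitt's inequality with critical weights}\label{critical}
Throughout this section $r\ne2$, $1<p\le q<\infty$ and $p\ge\ell$.

\subsection{Two $L^2$ estimates}
\begin{lemma}\label{planch}
For fixed real $\eta\ne0$,
\[
\int_\R\|\wt f(\la+i\eta,\cdot)\|_2^2\,d\nu_1(\la)\ls\int_\X|f(x)|^2e^{2|\eta||x|}dx .
\]
\end{lemma}
\begin{proof}
Let $\eta>0$ and $m(\zeta)=\zeta(\zeta+i)^{(n-3)/2}$. This function is holomorphic for $\Im\zeta>-1$. Moreover $|m(\la)|\asymp|c(\la)|^{-1}$ and $|m(\la+i\eta)|\asymp\jl^{(n-1)/2}$. Define $Rf\in L^2(\R;L^2(\Sp))$ by
\begin{equation}\label{R}
m(\zeta)\wt f(\zeta,\cdot)=\int_\R e^{-i\zeta y}Rf(y)\,dy,\qquad\zeta\in\R .
\end{equation}
The two Plancherel theorems give $\|Rf\|_2\asymp\|f\|_2$.

If $f$ is smooth and supported in $B_s$, then $\wt f(\zeta,b)=O((1+|\zeta|)^{-k}e^{s|\Im\zeta|})$ for every $k$. Shifting the contour upwards shows that $Rf(y)=0$ for $y>s$, and that \eqref{R} holds for $\Im\zeta>0$. Both facts extend to $f\in L^2(B_s)$ by density. Hence, for every $s\in\R$,
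\[
\int_s^\infty\|Rf(y)\|_2^2\,dy=\int_s^\infty\|R(f\one_{|x|>s})(y)\|_2^2\,dy\ls\int_{|x|>s}|f|^2 .
\]
Integrating against $2\eta e^{2\eta s}ds$ gives $\int e^{2\eta y}\|Rf(y)\|_2^2\,dy\ls\int|f|^2e^{2\eta|x|}$. By \eqref{R}, this is the claim. For $\eta<0$, use $\zeta(\zeta-i)^{(n-3)/2}$ and shift the contour downwards.
\end{proof}

Fix an even smooth $\psi\ge0$ supported in $[-1,1]$ with $\int\psi=1$, and let $\widehat\psi$ be its Euclidean Fourier transform.

\begin{lemma}\label{local}
If $f$ is supported in $B_s$, $s\le1$, and $|\eta|\le\rho$, then
\[
\int_\R\|\wt f(\la+i\eta,\cdot)\|_\infty^2\,d\la\ls s^{n-1}\|f\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $k_\la$ be the radial function supported in $B_s$ with
\[
\widehat{k_\la}(\zeta)=\widehat\psi(s(\zeta-\la))+\widehat\psi(s(\zeta+\la)).
\]
Since $\widehat\psi(is\eta)\ge1$, there is a constant $C_0$ such that $|\widehat{k_\la}(\la+i\eta)|\ge1/2$ for $s|\la|\ge C_0$. For these $\la$,
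\[
|\wt f(\la+i\eta,b)|\ls\|f*k_\la\|_1\ls s^{n/2}\|f*k_\la\|_2 .
\]
For real $\xi$ we have $\int|\widehat{k_\la}(\xi)|^2d\la\ls1/s$. So Plancherel's theorem gives $\int\|f*k_\la\|_2^2\,d\la\ls s^{-1}\|f\|_2^2$. The range $s|\la|\le C_0$ contributes $\ls s^{-1}\|f\|_1^2\ls s^{n-1}\|f\|_2^2$.
\end{proof}

\subsection{The upper half of the strip}
Let $1\le r<2$. The kernel $e^{2\rho A((t,b'),b)/r}$ has integral $\varphi(t)$ in each of the variables $b$ and $b'$. Since $r\le p$, Schur's test gives
\begin{equation}\label{schur}
T_rf(\la)\le\int_0^\infty\|f(t,\cdot)\|_{L^p(\Sp)}\,\varphi(t)\Delta(t)\,dt .
\end{equation}

\begin{proposition}\label{upper}
Let $1\le r<2$, $g=e^{2\rho|x|/r}f$ and $h(\la)=\mu_{1/|\la|}$. Then
\[
\|h^{\alpha_+}T_rf\|_{L^q(\nu_1)}\ls\|\mu_{|x|}^{\alpha_-}g\|_{L^p(\mu)} .
\]
\end{proposition}
\begin{proof}
Let $F(\la,b)=\wt f(\la+i\rho_r,b)$ and $F_\infty(b)=\sup_\la|F(\la,b)|$. By \eqref{phi} and Lemma \ref{planch},
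\[
\|F_\infty\|_{L^1(\Sp)}\le\int|f|\varphi\asymp\|g\|_{L^1(\mu)},\qquad \|F\|_{L^2(\nu_1\times db)}\ls\|g\|_{L^2(\mu)} .
\]
By interpolation, $g\mapsto F$ maps $L^k(\mu)$ to $L^k(\Sp;L^{k'}(\nu_1))$ for $1\le k\le2$. Minkowski's inequality then gives
\begin{equation}\label{HY1}
\|T_rf\|_{L^{k'}(\nu_1)}\ls\|g\|_{L^k(\mu)},\qquad r\le k\le2 .
\end{equation}

Suppose $\alpha\ge0$, so that $p\le q\le p'$. We have $\nu_1\{h>y\}\ls1/y$, and therefore $\int_{h<y}h^2d\nu_1\ls y$. Consider the map $g\mapsto F/h$, with the measure $h^2d\nu_1\,db$ on the target. It is of type $(2,2)$. It is also of weak type $(1,1)$, because $|F|/h>y$ implies $h(\la)<F_\infty(b)/y$. Marcinkiewicz's theorem gives
\begin{equation}\label{paley}
\int_\R\int_\Sp|F|^ph^{2-p}\,db\,d\nu_1\ls\|g\|_{L^p(\mu)}^p .
\end{equation}
As $r\le p$, this is the claim for $q=p$. The case $q=p'$ is \eqref{HY1}. H\"older's inequality gives the intermediate values of $q$.

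Suppose $\alpha<0$, and let $k=\min\{p,2\}$. Then $k'<q$. If $f$ is supported in $B_s$, then \eqref{HY1}, \eqref{schur} and H\"older's inequality give
\[
\|T_rf\|_{L^y(\nu_1)}\ls\mu_s^{1/p'-1/y}\|g\|_{L^p(\mu)}\qquad\text{for }y=k'\text{ and }y=\infty .
\]
Decompose $f$ according to the sets $E_j=\{2^{j-1}<\mu_{|x|}\le2^j\}$. Apply Lemma \ref{dyad} with $y=q$, $\theta_j=2^j$ and $a_j=C2^{-j\alpha}\|g\one_{E_j}\|_{L^p(\mu)}$. The claim follows since $\ell^p\subset\ell^q$.
\end{proof}

\begin{remark}
The proof of \eqref{paley} also works with $\nu$ in place of $\nu_1$, for any positive $h\in L^{1,\infty}(\nu)$. With $r=p\in(1,2)$, this gives the Paley inequality of \cite[Theorem 1.7]{KPRS} in every dimension under H\"ormander's weak type hypothesis. On this line, \cite{KPRS} and \cite{RR1} assume $h\in L^1(\nu)$.
\end{remark}

\subsection{The lower half of the strip}
Let $2<r\le\infty$ and put
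\[
\cH f(\la)=\jl^{(n-1)/r}T_rf(\la).
\]
Norms of $\cH f$ are taken with respect to Lebesgue measure. We call $f$ \emph{localized} if it is supported in $\X\setminus B_1$ or in a single $\Omega_j$ with $j\le0$.

\begin{lemma}\label{five}
The following estimates hold.
\begin{enumerate}[\rm(1)]
\item $\|\cH f\|_r\ls\|f\|_{r'}$.
\item $\|\jl^{1-2/r'}\cH f\|_{r'}\ls\|f\|_{r'}$ if $r<\infty$.
\item $\|\cH f\|_\infty\ls s^{1/r}\|f\|_{r'}$ if $f$ is supported in $B_s$, for every $s>0$.
\item $\cH f(\la)\ls\jl^{(n-1)/2}\,T_{r'}f(-\la)$.
\item $\|\cH f\|_2\ls\|\Delta^{1/2-1/r}f\|_2$ if $r<\infty$, and also if $r=\infty$ and $f$ is localized.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (2). We may assume $r<\infty$. For $0\le\Re z\le1$ put
\[
S_zf(\la,b)=\frac{\zeta}{\zeta-i}\,\wt f(\zeta,b),\qquad\zeta=\la-i\rho z .
\]
For $f\in L^1$, this is a bounded holomorphic function of $z$ with values in $L^1(J\times\Sp)$, for each bounded interval $J$. If $\Re z=0$, Plancherel's theorem gives $\|S_zf\|_{L^2(\nu_1\times db)}\ls(1+|z|)^{(n-1)/2}\|f\|_2$. If $\Re z=1$, then $|S_zf|\le\|f\|_1$. At $z=\theta:=1-2/r$ we have $\zeta=\la+i\rho_r$ and $|\zeta/(\zeta-i)|\asymp1$. Stein's interpolation theorem gives (1), which is also contained in \cite{RR1}.

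For (2) we claim that every atom $a$ satisfies
\begin{equation}\label{atom}
\int_\R\|\wt a(\la-i\rho,\cdot)\|_\infty\,\frac{d\la}{\jl}\ls1 .
\end{equation}
The kernel on this line is $e^{-i\la A(x,b)}$, so the integrand does not change when $a$ is translated by an element of $G$. Thus we may assume that $a$ is supported in $B_s$. We have $|\wt a(\la-i\rho,b)|\le1$. If $s<1$, cancellation also gives $|\wt a(\la-i\rho,b)|\le s|\la|$. So the range $|\la|\le1/s$ contributes $O(1)$. By the Cauchy--Schwarz inequality and Lemma \ref{local}, the rest contributes $\ls s^{1/2}s^{(n-1)/2}\|a\|_2\ls1$. This proves \eqref{atom}.

Let $\Re z=1$. Since $S_z$ is continuous from $L^1$ to $L^\infty$, \eqref{atom} shows that $\jl^{-nz}S_z$ maps $\mathfrak h^1$ to $L^1(\nu_1;L^\infty(\Sp))$ with norm $\ls1+|z|$. By \eqref{h1} and analytic interpolation, $\jl^{-n\theta}S_\theta$ maps $L^{r'}$ to $L^{r'}(\nu_1;L^r(\Sp))$. This is (2), because $\theta=2/r'-1$ and $(n-1)/r'-n\theta=(n-1)/r-\theta$.

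(3) As a function of $\la$, $\wt f(\la+i\rho_r,b)$ has spectrum in $[-s,s]$. Hence, for a fixed Schwartz function $\chi$,
\[
T_rf(\la)\le\int_\R T_rf(\xi)\,s|\chi(s(\la-\xi))|\,d\xi .
\]
If $s\ge1$, use $\jl\le\langle\xi\rangle(1+s|\la-\xi|)$ and H\"older's inequality to get $\cH f(\la)\ls s^{1/r}\|\cH f\|_r$. If $s\le1$, use $\jl\le\langle\xi\rangle+|\la-\xi|$ instead. This produces the additional term
\[
s^{-(n-1)/r}\|T_rf\|_\infty\le s^{-(n-1)/r}\|f\|_1\ls s^{1/r}\|f\|_{r'}.
\]
In both cases (1) finishes the proof.

(4) Let $\zeta=\la+i\rho_r$, so that $-\zeta=-\la+i\rho_{r'}$. By \eqref{prod},
\[
W(y):=\int_\X f(x)\phi_\zeta(d(x,y))\,dx=\int_\Sp\wt f(-\zeta,b)\,e^{(\rho-i\zeta)A(y,b)}db .
\]
Thus $|\int Wg|\le T_{r'}f(-\la)\,T_rg(\la)$ for bounded $g$ supported in $B_s$. By (3) and duality,
\begin{equation}\label{ball}
s^{-1/r}\|W\|_{L^r(B_s)}\ls\jl^{-(n-1)/r}\,T_{r'}f(-\la).
\end{equation}
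On the other hand, \eqref{asym} and the definition of $A$ give
\[
e^{(\rho-i\zeta)t}W(t,b)\to c(\zeta)\wt f(\zeta,b)\qquad(t\to\infty),
\]
and $|e^{(\rho-i\zeta)t}|\asymp\Delta(t)^{1/r}$ for $t\ge1$. By Fatou's lemma, or directly if $r=\infty$, the lower limit of the left side of \eqref{ball} as $s\to\infty$ is $\gtrsim|c(\zeta)|\,T_rf(\la)$. Since $|c(\zeta)|\asymp\jl^{-(n-1)/2}$, we obtain (4).

(5) We have $r'<2$ and $\rho_{r'}=2\rho(1/2-1/r)$. So (4) and Lemma \ref{planch} give (5) for $f$ supported in $\X\setminus B_1$. If $r=\infty$ and $f$ is supported in $\Omega_j$ with $j\le0$, then (5) is Lemma \ref{local}.

It remains to treat $r<\infty$ and $f=\sum_{j\le0}f_j$, where $f_j=f\one_{\Omega_j}$. Fix $\la$, and put
\[
F_j=\wt{f_j}(\la+i\rho_r,\cdot),\quad \theta_j=(2^j\jl)^{n-1},\quad a_j=\theta_j^{1/2-1/r}\|F_j\|_2+\theta_j^{-1/r}\|F_j\|_\infty .
\]
Lemma \ref{dyad} on $\Sp$, with $(y_0,y,y_1)=(2,r,\infty)$, gives $T_rf(\la)\ls\|a\|_{\ell^r}\le\|a\|_{\ell^2}$. Now
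\[
\jl^{(n-1)/r}a_j=2^{j(n-1)(1/2-1/r)}\Big(\jl^{(n-1)/2}\|F_j\|_2+2^{-j(n-1)/2}\|F_j\|_\infty\Big).
\]
By Lemmas \ref{planch} and \ref{local}, the bracket has $L^2(d\la)$ norm $\ls\|f_j\|_2$. Summing the squares over $j$ gives (5).
\end{proof}

\begin{proposition}\label{lower}
Let $2<r\le\infty$. If $r=\infty$ and $\alpha\ge0$, assume that $f$ is localized. Then
\[
\|\jl^{-\alpha_+}\cH f\|_q\ls\||x|^{\alpha_-}\Delta^{1/r'-1/p}f\|_p .
\]
\end{proposition}
\begin{proof}
Put $g=\Delta^{1/r'}f$ and $d\varpi=\Delta^{-1}dx$. Then $\varpi(B_s)=s$, and the right side of the claim is $\||x|^{\alpha_-}g\|_{L^p(\varpi)}$. By (1) and (5) of Lemma \ref{five}, the sublinear map $g\mapsto\cH f$ is of types $(r',r)$ and $(2,2)$ with respect to $\varpi$. If $r=\infty$, we restrict it to functions supported in one fixed set $\X\setminus B_1$ or $\Omega_j$; the constants do not depend on the set. By real interpolation, the map takes $L^k(\varpi)$ to $L^{k',k}(\R)\subset L^{k'}(\R)$ for $r'<k<2$.

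Suppose $\alpha\ge0$. If $r'<p<2$, then
\[
\|\jl^{-\alpha}\cH f\|_q\ls\|\cH f\|_{L^{p',q}}\ls\|\cH f\|_{L^{p',p}}\ls\|g\|_{L^p(\varpi)} .
\]
If $p=2$, then $q=2$ and the claim is (5). If $p=r'$, it follows from (1) and (2) by H\"older's inequality.

Suppose $\alpha<0$, and let $k=\min\{p,2\}$. The type $(k,k')$ estimate, (3) and H\"older's inequality give
\[
\|\cH(f\one_{\Omega_j})\|_y\ls2^{j(1/p'-1/y)}\|g\one_{\Omega_j}\|_{L^p(\varpi)}\qquad\text{for }y=k'\text{ and }y=\infty,\quad j\in\mathbb Z .
\]
Since $k'<q<\infty$, we conclude by Lemma \ref{dyad} as in Proposition \ref{upper}.
\end{proof}

\section{Pitt's inequality with monotone weights}\label{suff}
This section proves the sufficiency part of Theorem \ref{thmB}. By \eqref{phi},
\begin{equation}\label{Phi}
\Phi(s)^{p'}\asymp\int_{B_s}(1+|x|)^{e_rp'}w^{-p'}d\mu .
\end{equation}
Hence \eqref{H} implies
\begin{equation}\label{Philow}
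\Phi(s)\gtrsim(1+s)^{e_r}\mu_s^{1/p'}/w(s).
\end{equation}

\subsection{The cases $r=2$ and $p<\ell$}\label{easy}
We use only (a) and \eqref{H}. For a monotone pair we have $V(|B_s|)=v(s)$ and $U(\nu[-\la,\la])=u(\la)$ a.e. Also $\varphi^*(|B_s|)\asymp\varphi(s)$.

Let $N_s=N(|B_s|)$. Then $N_s\asymp\nu[-1/s,1/s]$ for $s\le1$, and for all $s$ if $r=2$. The function $t^{-1/q}\|U\|_{L^q(0,t)}$ is non-increasing, so in these ranges $\|U\|_{L^q(0,N_s)}\asymp\Psi(s)$. Thus (a) is equivalent to \eqref{A1} if $r=2$. If $p<\ell$, then (a) also gives \eqref{A1}, since $\varphi^*/V\in L^{p'}(1,\infty)$ and so only $s\le1$ matters. Theorem \ref{thmA} now applies, except when $r=2<p$.

In that case we check \eqref{A2} at $\tau=|B_s|$. As $q>2$, its first factor is
\[
\ls U(N_s)N_s^{1/q-1/2}\ls\Psi(s)N_s^{-1/2}.
\]
With $1/\gamma=1/2-1/p$, its second factor equals $\|1/w\|_{L^\gamma(\X\setminus B_s,\mu)}$. For $y\ge s$ we have $N_y^{-1/2}\asymp(1+y)\mu_y^{1/2}$ and $\Psi(y)\gtrsim\Psi(s)(N_y/N_s)^{1/q}$. So (a) and \eqref{Philow} give
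\[
\frac1{w(y)}\ls\frac{N_y^{1/2}\mu_y^{-1/\gamma}}{\Psi(y)}\ls\frac{N_s^{1/q}}{\Psi(s)}\,N_y^{1/2-1/q}\mu_y^{-1/\gamma}.
\]
Now $d\mu_y/\mu_y\asymp dy/y$ and $N_y\asymp\min\{y^{-3},y^{-n}\}$ if $n\le 3$, with $\max$ in place of $\min$ if $n\ge3$. Hence the second factor is $\ls N_s^{1/2}/\Psi(s)$. This proves \eqref{A2}.

\subsection{The remaining cases}
From now on $r\ne2$ and $p\ge\ell$. Let $J=\R$ if $r<2$, and $J=\{|\la|\ge1\}$ if $r>2$. Put
\[
\mathcal I(s)=\int_0^s\|f(t,\cdot)\|_{L^p(\Sp)}\,\varphi(t)\Delta(t)\,dt .
\]
For $\la\in J$ and $E\subset B_{1/|\la|}$ we have
\begin{equation}\label{small}
T_r(f\one_E)(\la)\ls\mathcal I(1/|\la|),\qquad\text{and}\qquad\|u(\la)\mathcal I(1/|\la|)\|_{L^q(\nu)}\ls\|vf\|_p .
\end{equation}
The first estimate follows from \eqref{schur} if $r<2$. If $r>2$, it follows from $T_rf\le\|f\|_1$, since $\varphi\asymp1$ on $B_1$. The second is Hardy's inequality, whose hypothesis is (a).

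\begin{lemma}\label{split}
Assume {\rm(a)}. Let $u_0$ be a positive function on $J$ and $v_0$ a positive radial function, with $\|u_0T_rf\|_{L^q(J,\nu)}\ls\|v_0f\|_p$ for all $f$. Suppose that
\begin{equation}\label{comp}
u(\la)v_0(s)\ls u_0(\la)v(s)\qquad\text{for }\la\in J,\ |\la|s\ge1 .
\end{equation}
Then $\|uT_rf\|_{L^q(J,\nu)}\ls\|vf\|_p$.
\end{lemma}
\begin{proof}
The function $m(s)=\sup\{u(\la)/u_0(\la):\la\in J,\ |\la|s\ge1\}$ is non-decreasing, and $mv_0\ls v$. For $i\in\mathbb Z$ let
\[
J_i=\{\la\in J:2^i\le m(1/|\la|)<2^{i+1}\},\qquad E_i=\{x:m(|x|)\ge2^i\}.
\]
The weight $u$ vanishes on $J\setminus\bigcup_iJ_i$, apart from $\la=0$. For $\la\in J_i$ we have $u(\la)\le2^{i+1}u_0(\la)$ and $\X\setminus E_i\subset B_{1/|\la|}$. So the part of $f$ outside $E_i$ is handled by \eqref{small}. For the other part, $p\le q$ gives
\[
\sum_i\|uT_r(f\one_{E_i})\|_{L^q(J_i,\nu)}^q\ls\Big(\sum_i2^{ip}\|v_0f\one_{E_i}\|_p^p\Big)^{q/p}\ls\|mv_0f\|_p^q\ls\|vf\|_p^q .\qedhere
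\]
\end{proof}

Put $\omega(\la)=u(\la)(|\la|/\jl)^{2/q}$, so that $u^qd\nu\asymp\omega^qd\nu_1$. We claim that
\begin{equation}\label{pt}
\omega(\la)\ls\mu_s^{\alpha}\,w(s)\qquad\text{for }|\la|s\ge1 .
\end{equation}
If $|\la|\le1$, this is (b) combined with \eqref{Philow}. If $|\la|=1/s\ge1$, it follows from (a), \eqref{Philow} and $\Psi(s)\gtrsim u(1/s)s^{-n/q}$. For $|\la|\ge\max\{1,1/s\}$, use the monotonicity of $u$.

\smallskip
\emph{The case $1\le r<2$.} Proposition \ref{upper} is the first hypothesis of Lemma \ref{split} for
\[
u_0=h^{\alpha_+}(\jl/|\la|)^{2/q},\qquad v_0(s)=\mu_s^{\alpha_-}v(s)/w(s).
\]
Condition \eqref{comp} reads $\omega(\la)\mu_s^{\alpha_-}\ls h(\la)^{\alpha_+}w(s)$. For $\alpha<0$ this is \eqref{pt}. For $\alpha\ge0$, \eqref{pt} at $s=1/|\la|$ and \eqref{H} give
\[
\omega(\la)\ls h(\la)^\alpha w(1/|\la|)\ls h(\la)^\alpha w(s).
\]
This proves \eqref{P}. Condition (c) was not used.

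\smallskip
\emph{The case $2<r\le\infty$.} Conditions (a), (b) and \eqref{H} are the same for $r$ and $r'$. For $|\la|\le1$, Lemma \ref{five}(4) gives $T_rf(\la)\ls T_{r'}f(-\la)$. So the previous case handles these $\la$. It remains to integrate over $J$, and we may assume $u(1)>0$. Then \eqref{pt} at $\la=1$, \eqref{H} and (c) give
\begin{equation}\label{far}
w(s)\gtrsim s^{\alpha_-}\quad(s\ge1),\qquad u(\la)\la^\beta\ls1\quad(\la\ge1).
\end{equation}

Suppose first that $r<\infty$ or $\alpha<0$. Proposition \ref{lower} is the first hypothesis of Lemma \ref{split} for
\[
u_0=|\la|^{-\beta},\qquad v_0(s)=s^{\alpha_-}\Delta(s)^{1/r'-1/p}.
\]
For $s\le1$ we have $v_0(s)\asymp s^{\beta-n\alpha}$, so \eqref{comp} is (c). For $s\ge1$ we have $v_0(s)\asymp s^{\alpha_-}v(s)/w(s)$, so \eqref{comp} follows from \eqref{far}.

Finally let $r=\infty$ and $\alpha\ge0$. The part of $f$ outside $B_1$ is handled by Proposition \ref{lower} and \eqref{far}. Given $\la\in J$, write $f\one_{B_1}$ as a function supported in $B_{1/|\la|}$ plus the sum of the pieces $f_j=f\one_{\Omega_j}$ with $j\le0$ and $2^j|\la|>1$. The first function is handled by \eqref{small}.

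Let $b_j=v(2^{j-1})2^{-j(n-1)/p'}$. Since $v$ is non-decreasing, \eqref{cinf} gives
\[
u(\la)|\la|^\beta\Big(\sum_{j\le0,\ 2^j|\la|>1}b_j^{-p'}\Big)^{1/p'}\ls1 .
\]
By H\"older's inequality,
\[
u(\la)|\la|^{(n-1)/q}\sum_{j\le0,\ 2^j|\la|>1}T_\infty f_j(\la)\ls\Big(\sum_{j\le0}\big(b_j\jl^{-\alpha}\cH f_j(\la)\big)^p\Big)^{1/p}.
\]
By Minkowski's inequality and Proposition \ref{lower}, the $L^q(d\la)$ norm of the right side is
\[
\ls\Big(\sum_{j\le0}b_j^p\|\Delta^{1/p'}f_j\|_p^p\Big)^{1/p}\ls\|vf\|_p .
\]
This completes the proof of sufficiency.\qed

\section{Necessary conditions for Pitt's inequality}\label{nec}
Let $(u,v)$ be a monotone pair satisfying \eqref{P}. We do not assume \eqref{H}.

\begin{proof}[\textbf{Proof of (a)}]
This is \cite[Theorem 1.5]{KPRS}; here is a short argument. If $f\ge0$ is radial and supported in $B_s$, and $|\la|\le1/s$, then
\[
\Re\wt f(\la+i\rho_r,b)=\int fe^{2\rho A(x,b)/r}\cos(\la A(x,b))\,dx\ge\cos(1)\int f\varphi .
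\]
Take $f=v^{-p'}\varphi^{p'-1}\one_{\epsilon<|x|<s}$ and let $\epsilon\to0$. In particular, $\Phi$ and $\Psi$ are finite.
\end{proof}

\begin{proof}[\textbf{Proof of (b)}]
Let $\eta=|\rho_r|>0$. Since $u$ and $\phi_\zeta$ are even, for radial $f$ we may work on the line $\Im\zeta=-\eta$. By \eqref{asym} there is $t_0\ge1$ such that, for $t\ge t_0$ and $|\la|\le1$,
\[
\phi_{\la-i\eta}(t)=c(\la-i\eta)e^{(i\la+\eta-\rho)t}(1+\epsilon(t,\la)),\qquad|\epsilon(t,\la)|\le1/10 .
\]
Let $1/s\le\la_0\le1$ and $f(t)=v(t)^{-p'}\varphi(t)^{p'-1}e^{-i\la_0t}\one_{t_0<t<s}$. For $\la\in[\la_0-1/(2s),\la_0]$ we get $|\widehat f(\la-i\eta)|\gtrsim\int|f|\varphi$. This interval has $\nu$-measure $\gtrsim\la_0^2/s$, and $u\ge u(\la_0)$ on it. Hence
\[
u(\la_0)(\la_0^2/s)^{1/q}\|\varphi/v\|_{L^{p'}(B_s\setminus B_{t_0})}\ls1 .
\]
The ball $B_{t_0}$ contributes at most $u(\la_0)\la_0^{3/q}\Phi(t_0)\ls\Psi(1)\Phi(t_0)$.
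\end{proof}

\begin{proof}[\textbf{Proof of (c)}]
Fix $b_0\in\Sp$. For $0<t\le1$, the function $b\mapsto A((t,b),b_0)/t$ is Lipschitz uniformly in $t$, and it equals $\pm1$ at $\pm b_0$. Each meridian from $b_0$ to $-b_0$ therefore contains a zero, at a distance $\gtrsim1$ from both poles. It follows that
\begin{equation}\label{slab}
|\{b\in\Sp:|A((t,b),b_0)|<h\}|\gtrsim h/(t+h),\qquad h>0 .
\end{equation}
Also $|A(x,b)-A(x,b_0)|\ls|x||b-b_0|$ on $B_1$, because $A$ is smooth and $A(o,\cdot)=0$.

Let $1/\la_0\le h\le s\le1$, and put
\[
E=\{x\in B_s:|A(x,b_0)|<h\},\qquad f=\one_E\,e^{(i\la_0-2\rho/r)A(x,b_0)}.
\]
By \eqref{slab}, $|E|\gtrsim s^{n-1}h$. Suppose $\la_0-\epsilon/h\le\la\le\la_0$ and $|b-b_0|\le\epsilon/(\la_0s)$. Then the integrand defining $\wt f(\la+i\rho_r,b)$ is $e^{O(\epsilon)}$ on $E$. For a small fixed $\epsilon$ we obtain $T_rf(\la)\gtrsim|E|(\la_0s)^{-(n-1)/r}$. So \eqref{P} implies
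\[
u(\la_0)\,(\la_0^{n-1}/h)^{1/q}\,(\la_0s)^{-(n-1)/r}\,(s^{n-1}h)^{1/p'}\ls v(s).
\]
The left side equals $u(\la_0)(\la_0s)^{(n-1)(1/q-1/r)}s^{-n\alpha}(s/h)^\alpha$. Choosing $h=s$ if $\alpha<0$, and $h=1/\la_0$ if $\alpha\ge0$, gives the first form of (c).

Now let $r=\infty$ and $\alpha\ge0$, so that $\beta=n/q-1/p'$. Take $s=1$, $h=1/\la_0$ and $f=v^{-p'}\one_{E\setminus B_\epsilon}$. For $|\la|\le\la_0$,
\[
T_\infty f(\la)\ge\Re\wt f(\la-i\rho,b_0)\ge\cos(1)\int f .
\]
Letting $\epsilon\to0$, we get $u(\la_0)\la_0^{n/q}\|1/v\|_{L^{p'}(E)}\ls1$. By \eqref{slab} this implies \eqref{cinf}. The proof of Theorem \ref{thmB} is complete.
\end{proof}

\begin{remark}\label{ends}
Suppose $p=1$ or $q=\infty$. For a monotone pair, (a) then says that $\|u\|_{L^q(\nu)}\|\varphi/v\|_{p'}<\infty$. It is necessary, by the lower bound in the proof of (a) and duality. It is also sufficient. For $p=1$ or $r\in\{1,\infty\}$ this follows from $T_rf\le\|f\|_1$. In the other cases it follows from Lemma \ref{sup} and H\"older's inequality.
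\end{remark}

\section{Pitt's inequality for polynomial and exponential weights}\label{examples}
\begin{proof}[\textbf{Proof of Corollary \ref{power}}]
The weights form a monotone pair. The functions $\Psi$ and $\Phi$ are finite exactly when $\sigma_0<3/q$ and $\kappa<n/p'$. We assume this.

For $s\le1$ we have $\Phi(s)\asymp s^{n/p'-\kappa}$. If $\sigma<n/q$, then $\Psi(s)\asymp s^{\sigma-n/q}$; otherwise $\Psi$ grows at most logarithmically as $s\to0$. In both cases, (a) for $s\le1$ is equivalent to $\sigma-\kappa\ge n\alpha$.

The quantity in the first form of (c) is $\asymp(\la s)^{\beta-\sigma}s^{\sigma-\kappa-n\alpha}$. The integral in \eqref{cinf} is comparable to $1$, $\log(e\la)$ or $\la^{\kappa p'-n+1}$, according as $\kappa p'$ is less than, equal to or greater than $n-1$. So, given (i), condition (c) is equivalent to (ii).

For $s\ge1$ we have $\Psi(s)\asymp s^{\sigma_0-3/q}$ and
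\[
\sup_{1/s\le\la\le1}u(\la)(\la^2/s)^{1/q}\asymp s^{(\sigma_0-2/q)_+-1/q}.
\]
Both exponents are negative. If $\delta<1/\ell-1/p$, then $\Phi$ grows exponentially by \eqref{Phi}, and (a) fails. If $\delta>1/\ell-1/p$, then $\Phi$ is bounded. In the case of equality,
\[
\Phi(s)^{p'}\asymp1+\int_1^st^{(e_r-\kappa)p'}dt .
\]
Thus (a) and (b) for $s\ge1$ are equivalent to (iii). Finally, \eqref{H} holds whenever $\delta\ge1/\ell-1/p$, so Theorem \ref{thmB} applies.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Let $r=2$ and $\delta=0$. Then (ii) follows from (i), since $\beta\le n\alpha_+$. So \eqref{P} holds exactly when (i) holds and either $p<2$, or $p=2$ and $\sigma_0-\kappa\le3\alpha$. In rank one and for $\sigma\ge0$, this settles the cases $q>p'$ and $\zeta=0$ left open in \cite{RR2}.
\item Neither (b) nor (c) follows from (a). Take $u=v=1$. For $r=p<2$ and $p'<q\le3p'$, only (b) fails. Take instead $r=4$, $p=q=2$, $u=1$ and $v=e^{2\rho|x|}$. Then only (c) fails.
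\end{enumerate}
\end{remark}

\section{Pitt's inequality and $\Lambda(q)$ sets}\label{lambda}
\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
Put $\eta=\rho_r>0$ and $\zeta=\la+i\eta$. Here $w(t)=e^{\eta(j(t)-t)}$, so \eqref{Phi} gives $\Phi(s)^2\asymp1+\#(E\cap[1,s])$ for $s\ge1$. Condition (b) is therefore equivalent to the counting condition, which also implies (a). Condition (c) holds because $u$ is bounded with compact support and $v\ge1$.

Suppose that $E$ is a $\Lambda(q)$ set. For $j\in E$, let $f_j$ be the restriction of $f$ to the set where $j(|x|)=j$. It is supported in $B_j$, so \eqref{R} gives
\[
m(\zeta)\wt f(\zeta,\cdot)=\int_0^\infty e^{i\zeta y}\sum_{j\in E}e^{-ij\la}e^{\eta j}Rf_j(j-y)\,dy .
\]
Since $q\ge2$, Minkowski's inequality extends the $\Lambda(q)$ inequality to coefficients in $L^2(\Sp)$. Also $r<2$, and $|m(\zeta)|\asymp1$ for $|\la|\le10$. Hence
\[
\|uT_rf\|_{L^q(\nu)}\ls\int_0^\infty e^{-\eta y}\Big(\sum_{j\in E}e^{2\eta j}\|Rf_j(j-y)\|_2^2\Big)^{1/2}dy\ls\Big(\sum_{j\in E}e^{2\eta j}\|f_j\|_2^2\Big)^{1/2}=\|vf\|_2 .
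\]

Conversely, suppose that \eqref{P} holds. Choose $\epsilon\in(0,1)$ so that $|\widehat\psi(\epsilon\zeta)|\ge1/2$ for $|\la|\le10$. Let $k_j$ be the radial function with $\widehat{k_j}(z)=2\cos((j-1)z)\widehat\psi(\epsilon z)$. It is supported in $B_j$, and $\|k_j\|_2\ls1$ by Plancherel's theorem. For a finite sum $f=\sum_{j\in E}a_je^{-\eta j}k_j$,
\[
\|vf\|_2^2\ls\sum_{l\in E}\Big(\sum_{j\in E,\ j\ge l}|a_j|e^{-\eta(j-l)}\Big)^2\ls\|a\|_{\ell^2}^2 .
\]
On the other hand,
\[
\widehat f(\zeta)=\widehat\psi(\epsilon\zeta)\Big(e^{i\zeta}\sum_{j\in E}a_je^{-ij\la}+e^{-i\zeta}\sum_{j\in E}a_je^{-2\eta j}e^{ij\la}\Big),
\]
and the last sum is $O(\|a\|_{\ell^2})$. Restricting \eqref{P} to $\la\in[1,1+2\pi]$, where $d\nu\asymp d\la$, shows that $E$ is a $\Lambda(q)$ set.
\end{proof}

\end{document}
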